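\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\vac}{|0\rangle}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\newcommand{\bs}{\bar s}
\newcommand{\bal}{\bar\alpha}
\newcommand{\bbe}{\bar\beta}
\newcommand{\bga}{\bar\gamma}
\newcommand{\bde}{\bar\delta}

\title{\bf Multiple actions on $GL(3)$-invariant Bethe vectors\\ from the trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

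\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Belliard, Pakuliak, Ragoucy and Slavnov for the multiple action of the monodromy matrix entries on the Bethe vectors of $GL(3)$-invariant models. In suitable bases of the auxiliary space, every matrix element of a product of monodromy matrices sends the highest weight vector to a multiple of a single Bethe vector. All nine action formulas then follow from one change of basis. The same bases give the four explicit expressions for the Bethe vectors.
\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz \cite{FST}, eigenvectors of the transfer matrix are sought within a family of vectors depending on complex parameters. We call all members of this family \textbf{Bethe vectors}, and we call them \textbf{on-shell} when the parameters solve the Bethe equations. For $GL(N)$-invariant models they were constructed recursively by Kulish and Reshetikhin \cite{KR}, and Tarasov and Varchenko wrote them as a trace over auxiliary spaces \cite{TV}. To compute form factors one also needs to know how the entries $T_{ij}$ of the monodromy matrix act on them.

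For $GL(3)$ this problem was solved by Belliard, Pakuliak, Ragoucy and Slavnov \cite{BPRS}. They gave four explicit expressions for the Bethe vectors, and expanded the action of a product $T_{ij}(w_1)\cdots T_{ij}(w_n)$ in Bethe vectors for each of the nine pairs $(i,j)$. Their proof uses a summation identity for Izergin--Korepin determinants and a comparison of recursions with the trace formula. The entry $T_{22}$ needs a double induction, and the five remaining cases with $i\ge j$ are not written out.

The most economical derivation known to us is the zero modes method of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov \cite{HLPRS20}, which covers $\mathfrak{gl}(m|n)$. It starts from the actions of the upper right entry and of the zero modes, both obtained from projections of Drinfeld currents \cite{HLPRS17}. Repeated commutators give the action of one entry, and an induction on $n$ with summation identities gives the multiple action. Recently Liashyk, Pakuliak and Ragoucy took the two starting relations as the definition of Bethe vectors, for all classical series \cite{LPR1}; see also \cite{LPR2}.

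Our aim is to prove the results of \cite{BPRS} directly from the trace formula. We use no currents, zero modes or summation identities, and there is no induction on the number of acting operators or on the indices $i,j$. The idea is to make all reorderings in the auxiliary space. There the trace formula is a matrix element of a product of monodromy matrices between a covector with increasing indices and a vector with decreasing indices. We show that \emph{every} matrix element of this kind gives a multiple of one Bethe vector (proposition~\ref{master}). Acting with $T_{ij}$ puts extra indices in front of the covector and the vector, and it only remains to sort them.

The tools are familiar ones. The exchange rules below are of Zamolodchikov--Faddeev type \cite{ZZ}. The sorted vectors are a form of the $F$-basis \cite{MS,ABFR}, also known as the Gelfand--Zetlin or fixed point basis \cite{RTV}. Fixed point classes in the auxiliary space were used to describe Bethe vectors by Aganagic and Okounkov \cite{AO}, and triangularity arguments similar to ours are applied to the trace formula in \cite{KT}. Our evaluation of the determinant is the argument of Korepin and Izergin \cite{Kor,Ize}. Gerrard, Motegi and Sakai \cite{GMS} have already explained the determinants in multiple commutation relations as partition functions, which is close to our proposition~\ref{sort}. What we have not found in the literature is proposition~\ref{master} and the derivation of the action formulas from it. The proofs below do not rely on any of these works.

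Sections~\ref{S-def} and~\ref{S-aux} set up the notation and the auxiliary space. The results on Bethe vectors are stated in section~\ref{S-BV} and the action formulas in section~\ref{S-act}. All of them are proved in section~\ref{S-proofs}. Four elementary properties of the determinant are checked in the appendix.

\section{Definitions and notations}\label{S-def}

Fix $c\ne0$ and put
\begin{equation}
g(x,y)=\frac{c}{x-y},\qquad f(x,y)=\frac{x-y+c}{x-y},\qquad h(x,y)=\frac{x-y+c}{c}.
\end{equation}
With $\mathbf P$ the permutation of $\mathbb C^3\otimes\mathbb C^3$, the normalized $R$-matrix is
\begin{equation}\label{R}
R(x,y)=\frac{\mathbf I}{f(x,y)}+\frac{\mathbf P}{h(x,y)}.
\end{equation}
It obeys the Yang--Baxter equation and the unitarity relation $R(x,y)R(y,x)=\mathbf I$. Its two coefficients add up to $1$ and are regular at $x=y$, where $1/f=0$ and $1/h=1$.

We keep the conventions of \cite{BPRS}. A bar denotes a set of parameters, $\bx_j$ means $\bx\setminus x_j$, and $\{\bx,\by\}$ is a union. A partition into disjoint subsets is written $\bx\Rightarrow\{\bx_\so,\bx_\st\}$. A set in an argument of $g$, $f$, $h$, or of $\lambda_i$, $\rr_i$, $T_{ij}$ below, stands for the product over its elements. Empty products equal $1$.

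For $\#\bx=\#\by=k$ the Izergin--Korepin determinant is
\begin{equation}\label{K}
\KK_k(\bx|\by)=\prod_{l<m}g(x_l,x_m)g(y_m,y_l)\cdot h(\bx,\by)\,
\det\left[\frac{g(x_i,y_j)}{h(x_i,y_j)}\right]_{i,j=1}^k .
\end{equation}
We mostly use it in the normalization
\begin{equation}\label{D}
\DD(\bx|\by)=\frac{\KK_k(\bx|\by)}{f(\bx,\by)}=(-1)^k\,\KK_k(\by|\bx+c),
\end{equation}
which stays finite when $\bx$ and $\by$ have common elements (see the appendix). In particular $\DD(x|y)=1/h(x,y)$.

\section{Highest weight representations and the auxiliary space}\label{S-aux}

Let $T(z)=\sum_{i,j=1}^3e_{ij}\otimes T_{ij}(z)$ be a monodromy matrix whose entries act in a space $\mathcal H$ and satisfy the relations of the Yangian $\mathcal Y(\mathfrak{gl}_3)$,
\begin{equation}\label{RTT}
R_{12}(x,y)T_1(x)T_2(y)=T_2(y)T_1(x)R_{12}(x,y).
\end{equation}
Let $\vac\in\mathcal H$ be a highest weight vector:
\begin{equation}\label{hw}
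T_{ij}(z)\vac=0\quad(i>j),\qquad T_{ii}(z)\vac=\lambda_i(z)\vac .
\end{equation}
Nothing else is assumed about the representation. We write $\rr_i=\lambda_i/\lambda_2$.

Throughout, the parameters are points where $T$ is defined and $\lambda_2\neq0$, and no two of them differ by $\pm c$. We call them \emph{generic} if they are also pairwise distinct. When equal parameters occur, each occurrence has its own auxiliary space.

\subsection{Words}

Attach a copy of $\mathbb C^3$ to each element of a set $\bz$. For each ordering $\sigma=(z_1,\dots,z_m)$ of $\bz$, take a copy $W_\sigma$ of the tensor product of these spaces and put $\TT_\sigma=T_{z_1}(z_1)\cdots T_{z_m}(z_m)$. If $\sigma'$ arises from $\sigma$ by replacing neighbours $x,y$ with $y,x$, identify $W_\sigma$ with $W_{\sigma'}$ by the map $R_{xy}(x,y)$. Unitarity and the Yang--Baxter equation are the Coxeter relations for these maps, so the identifications are consistent. By \eqref{RTT} they carry $\TT_\sigma$ to $\TT_{\sigma'}$. We thus obtain one space $W$, and one operator $\TT$ on $W\otimes\mathcal H$.

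Each ordering provides a standard basis of $W$. We write its elements as \emph{words} $|i_x\,k_y\cdots)$, and the elements of the dual basis as $(i_x\,k_y\cdots|$. The letter $i_x$ means that the space attached to $x$ carries the $i$-th basis vector, and we call $i$ the \emph{colour} of $x$. The order of the letters records the ordering. Two words with the same ordering give a product of entries:
\begin{equation}\label{entries}
(i_x\,k_y\cdots|\TT|j_x\,l_y\cdots)=T_{ij}(x)T_{kl}(y)\cdots .
\end{equation}
By \eqref{R}, words with different orderings are related by
\begin{equation}\label{exch}
\begin{aligned}
|\cdots i_x\,k_y\cdots)&=\frac{|\cdots k_y\,i_x\cdots)}{f(x,y)}+\frac{|\cdots i_y\,k_x\cdots)}{h(x,y)},\\
(\cdots i_x\,k_y\cdots|&=\frac{(\cdots k_y\,i_x\cdots|}{f(y,x)}+\frac{(\cdots i_y\,k_x\cdots|}{h(y,x)} .
\end{aligned}
\end{equation}
So when two parameters pass each other, they either keep their colours, with weight $1/f$, or trade them, with weight $1/h$. We record four immediate consequences.

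\begin{itemize}
\item[(W1)] If $i=k$, or if $x$ and $y$ have the same value, then $i_x\,k_y$ may be replaced by $i_y\,k_x$. In particular, a block $i_{\bx}$ of letters of one colour does not depend on the order of $\bx$.

\item[(W2)] The rules \eqref{exch} conserve the number of letters of each colour, and they are unchanged by renaming the colours.

\item[(W3)] If $A,B$ are words on $\bx$ and $A',B'$ are words on $\by$, then $(AA'|\TT|BB')=(A|\TT|B)\,(A'|\TT|B')$. The same holds for the pairing $(AA'|BB')$.

\item[(W4)] Moving a letter $k_z$ across a subword $A$ with parameters $\bx$ gives
\[
|\cdots k_z\,A\cdots)\simeq\frac{|\cdots A\,k_z\cdots)}{f(z,\bx)},\qquad
|\cdots A\,k_z\cdots)\simeq\frac{|\cdots k_z\,A\cdots)}{f(\bx,z)}.
\]
For covectors the two arguments of $f$ are interchanged. The sign $\simeq$ means that we omit the terms with at least one trade. In these terms $z$ arrives at the same place, but with a colour that occurs in $A$.
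\end{itemize}

\subsection{Sorting two colours}

\begin{prop}\label{sort}
Let $p\ne q$ be colours and let $\bz$ be generic.
\begin{itemize}
\item[\rm(a)] The operator
\begin{equation}\label{Pi}
\Pi_{pq}(\bz)=\sum_{\bz\Rightarrow\{\bx,\by\}}f(\bx,\by)\,|q_{\bx}\,p_{\by})\,(p_{\by}\,q_{\bx}|
\end{equation}
acts as the identity on all vectors and covectors that involve only the colours $p$ and $q$.
\item[\rm(b)] For two partitions $\{\bx,\by\}$ and $\{\bx',\by'\}$ of $\bz$ with $\#\bx=\#\bx'$,
\begin{equation}\label{pair}
(p_{\bx}\,q_{\by}|p_{\bx'}\,q_{\by'})=\DD(\bx'|\bx).
\end{equation}
\end{itemize}
\end{prop}

Applying \eqref{Pi} to a word with two blocks and using \eqref{pair}, we get the sorting rules
\begin{equation}\label{sorting}
\begin{aligned}
(q_{\bx}\,p_{\by}|&=\sum\DD(\bx'|\bx)\,f(\bx',\by')\;(p_{\by'}\,q_{\bx'}|,\\
|p_{\bx}\,q_{\by})&=\sum\DD(\bx|\bx')\,f(\by',\bx')\;|q_{\by'}\,p_{\bx'}).
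\end{aligned}
\end{equation}
Both sums run over $\{\bx,\by\}\Rightarrow\{\bx',\by'\}$ with $\#\bx'=\#\bx$. Like \eqref{exch}, these rules may be applied inside longer words.

\section{Bethe vectors}\label{S-BV}

\subsection{Trace formula}

Let $\#\bu=a$ and $\#\bv=b$. In the normalization of \cite{BPRS}, the Bethe vector of \cite{TV} is
\begin{equation}\label{trace}
\BB(\bu;\bv)=\frac{1}{\lambda_2(\bu)\lambda_2(\bv)}\,
{\rm tr}\Big(\TT_{(\bu,\bv)}\;\mathbb R\;e_{21}^{\otimes a}\otimes e_{32}^{\otimes b}\Big)\vac .
\end{equation}
Here $\mathbb R=\mathbb R_1\cdots\mathbb R_b$ and $\mathbb R_l=R_{v_lu_a}(v_l,u_a)\cdots R_{v_lu_1}(v_l,u_1)$. Read from the right, $\mathbb R$ moves $v_b$ across $\bu$, then $v_{b-1}$, and so on. It is therefore the identification of $W_{(\bv,\bu)}$ with $W_{(\bu,\bv)}$. The trace picks out one matrix element, and \eqref{trace} becomes
\begin{equation}\label{BV}
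\lambda_2(\bu)\lambda_2(\bv)\,\BB(\bu;\bv)=(1_{\bu}\,2_{\bv}|\TT|3_{\bv}\,2_{\bu})\vac .
\end{equation}
By (W1) this vector is symmetric in $\bu$ and in $\bv$. It is also defined when $\bu$ and $\bv$ have common elements.

A \emph{colouring} of $\bz$ is a partition $I=(I_1,I_2,I_3)$ of $\bz$, in which empty parts are allowed. It defines an increasing covector and a decreasing vector,
\begin{equation}
(I|=(1_{I_1}\,2_{I_2}\,3_{I_3}|,\qquad |I)=|3_{I_3}\,2_{I_2}\,1_{I_1}).
\end{equation}
Formula \eqref{BV} is one matrix element between such words. Our key observation is that all the others give Bethe vectors too.

\begin{prop}\label{master}
Let $I$ and $J$ be colourings of a generic set $\bz$. If $J_1\subset I_1$ and $I_3\subset J_3$, then
\begin{equation}\label{M}
(I|\TT|J)\vac=\frac{\lambda_2(\bz)\,\rr_1(J_1)\,\rr_3(I_3)}{f(I_2,J_1)\,f(I_3,J_1)\,f(I_3,J_2)}\;
\BB(I_1\setminus J_1;\,J_3\setminus I_3).
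\end{equation}
Otherwise $(I|\TT|J)\vac=0$.
\end{prop}

\subsection{Explicit formulas}

\begin{thm}[\cite{BPRS}]\label{explicit}
For generic $\bu,\bv$,
\begin{align}
\BB(\bu;\bv)&=\sum\frac{\KK_k(\bv_\so|\bu_\so)}{\lambda_2(\bu)\lambda_2(\bv_\st)}\,
\frac{f(\bv_\st,\bv_\so)f(\bu_\st,\bu_\so)}{f(\bv_\st,\bu)f(\bv_\so,\bu_\so)}\,
T_{12}(\bu_\st)T_{13}(\bu_\so)T_{23}(\bv_\st)\vac\label{E1}\\
&=\sum\frac{\KK_k(\bv_\so|\bu_\so)}{\lambda_2(\bu)\lambda_2(\bv_\st)}\,
\frac{f(\bv_\st,\bv_\so)f(\bu_\so,\bu_\st)}{f(\bv,\bu)}\,
T_{13}(\bu_\so)T_{12}(\bu_\st)T_{23}(\bv_\st)\vac\label{E2}\\
&=\sum\frac{\KK_k(\bv_\so|\bu_\so)}{\lambda_2(\bu_\st)\lambda_2(\bv)}\,
\frac{f(\bv_\so,\bv_\st)f(\bu_\so,\bu_\st)}{f(\bv,\bu_\st)f(\bv_\so,\bu_\so)}\,
T_{23}(\bv_\st)T_{13}(\bv_\so)T_{12}(\bu_\st)\vac\label{E3}\\
&=\sum\frac{\KK_k(\bv_\so|\bu_\so)}{\lambda_2(\bu_\st)\lambda_2(\bv)}\,
\frac{f(\bv_\st,\bv_\so)f(\bu_\so,\bu_\st)}{f(\bv,\bu)}\,
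T_{13}(\bv_\so)T_{23}(\bv_\st)T_{12}(\bu_\st)\vac .\label{E4}
\end{align}
Each sum runs over all $k\geq0$ and all partitions $\bu\Rightarrow\{\bu_\so,\bu_\st\}$, $\bv\Rightarrow\{\bv_\so,\bv_\st\}$ with $\#\bu_\so=\#\bv_\so=k$.
\end{thm}

When $\bu$ and $\bv$ overlap, these sums are understood in \cite{BPRS} as limits. The limits agree with \eqref{trace}, because $R$ is regular at equal arguments.

\section{Multiple action on Bethe vectors}\label{S-act}

We state the nine formulas as one.

\begin{thm}[\cite{BPRS}]\label{main}
Let $\{\bu,\bv,\bw\}$ be generic, with $\#\bw=n$, and put $\bar\eta=\{\bu,\bw\}$ and $\bar\xi=\{\bv,\bw\}$. For all $1\le i,j\le3$,
\begin{multline}\label{action}
T_{ij}(\bw)\,\BB(\bu;\bv)=\lambda_2(\bw)\sum L_i\,M_j\;\rr_1(\bde)\,\rr_3(\bbe)\\
\times\frac{f(\bal,\bde)f(\bal,\bu')f(\bu',\bde)\;f(\bbe,\bga)f(\bbe,\bv')f(\bv',\bga)}
{f(\bbe,\bde)\,f(\bbe,\bu')\,f(\bv',\bde)}\;\BB(\bu';\bv').
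\end{multline}
The sum runs over the partitions $\bar\eta\Rightarrow\{\bal,\bde,\bu'\}$ and $\bar\xi\Rightarrow\{\bbe,\bga,\bv'\}$. The cardinalities and the factors $L_i$, $M_j$ are as follows:
\[
\begin{array}{c|cc|l}
i&\#\bal&\#\bbe&L_i\\ \hline
1&0&0&1\\
2&n&0&\DD(\bal|\bw)\\
3&n&n&\DD(\bal|\bw)\,\DD(\bbe|\bal)
\end{array}
\qquad\qquad
\begin{array}{c|cc|l}
j&\#\bga&\#\bde&M_j\\ \hline
3&0&0&1\\
2&n&0&\DD(\bw|\bga)\\
1&n&n&\DD(\bw|\bga)\,\DD(\bga|\bde)
\end{array}
\]
\end{thm}

Every term is finite. A term is zero if its denominator contains $f(w,w)$ for some $w\in\bw$. To recover the list in \cite[section~5]{BPRS}, delete the empty sets and replace each $\DD(\bx|\by)$ by $(-1)^n\KK_n(\by|\bx+c)$. For example,
\begin{multline*}
T_{21}(\bw)\BB(\bu;\bv)=(-1)^n\lambda_2(\bw)\sum\rr_1(\bde)\,
\KK_n(\bw|\bal+c)\,\KK_n(\bga|\bw+c)\,\KK_n(\bde|\bga+c)\\
\times\frac{f(\bal,\bde)f(\bal,\bu')f(\bu',\bde)f(\bv',\bga)}{f(\bv',\bde)}\,\BB(\bu';\bv').
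\end{multline*}

\subsection{Iteration formulas and on-shell Bethe vectors}

As in \cite{BPRS}, the case $n=1$ has two consequences. The first is the pair of recursions
\begin{align*}
\lambda_2(w)f(\bv,w)\,\BB(\{\bu,w\};\bv)&=T_{12}(w)\BB(\bu;\bv)+\sum_{l=1}^bg(v_l,w)f(\bv_l,v_l)\,T_{13}(w)\BB(\bu;\bv_l),\\
\lambda_2(w)f(w,\bu)\,\BB(\bu;\{\bv,w\})&=T_{23}(w)\BB(\bu;\bv)+\sum_{k=1}^ag(w,u_k)f(u_k,\bu_k)\,T_{13}(w)\BB(\bu_k;\bv).
\end{align*}
These are the formulas for $T_{12}$ and $T_{23}$, in which we have isolated the term $\bga=\{w\}$, respectively $\bal=\{w\}$, and rewritten the other terms by the formula for $T_{13}$.

The second concerns the transfer matrix. For $x\in\bar\eta$ and $y\in\bar\xi$ put $\bu'=\bar\eta\setminus x$ and $\bv'=\bar\xi\setminus y$. The coefficient of $\lambda_2(w)\BB(\bu';\bv')$ in ${\rm tr}\,T(w)\,\BB(\bu;\bv)$ is
\[
\frac{\rr_1(x)f(\bu',x)f(\bv',y)}{h(w,y)h(y,x)f(\bv',x)}
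+\frac{f(x,\bu')f(\bv',y)}{h(x,w)h(w,y)}
+\frac{\rr_3(y)f(x,\bu')f(y,\bv')}{h(x,w)h(y,x)f(y,\bu')} .
\]
Suppose that the Bethe equations hold:
\[
\rr_1(u_k)f(\bu_k,u_k)=f(u_k,\bu_k)f(\bv,u_k),\qquad
\rr_3(v_l)f(v_l,\bv_l)=f(v_l,\bu)f(\bv_l,v_l).
\]
If exactly one of $x,y$ equals $w$, the coefficient is a multiple of $g(x,y)+g(y,x)=0$. If neither does, it is a multiple of $g(w,y)g(y,x)+g(x,w)g(w,y)+g(x,w)g(y,x)=0$. Only $x=y=w$ survives, and it gives the eigenvalue
\[
\lambda_1(w)f(\bu,w)+\lambda_2(w)f(w,\bu)f(\bv,w)+\lambda_3(w)f(w,\bv).
\]

\section{Proofs}\label{S-proofs}

We begin with proposition~\ref{master}, whose proof uses only (W1)--(W4) and \eqref{hw}. Applied to the trivial representation, it yields the dual bases needed for proposition~\ref{sort}. The two theorems are then expansions in these bases.

\subsection{Matrix elements between sorted words}

We prove proposition~\ref{master}. Equal parameters are allowed in the first two steps.

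\paragraph{Removing a parameter.}
Let $z\in I_i\cap J_j$ with $i\ge j$. In both $(I|$ and $|J)$, put $z$ last in its block and move it to the right end by (W4). In $(I|$ it passes only colours greater than $i$, and in $|J)$ only colours less than $j$. By (W3), each resulting term of $(I|\TT|J)$ ends with a factor $T_{kl}(z)$, where $k\ge i\ge j\ge l$. This factor annihilates $\vac$ unless $k=i=j=l$, and $k=i$, $l=j$ holds only for the term without trades. Hence
\begin{equation}\label{remove}
(I|\TT|J)\vac=\frac{\delta_{ij}\,\lambda_i(z)}{f(I_{>i},z)\,f(z,J_{<i})}\;(I\setminus z|\TT|J\setminus z)\vac ,
\end{equation}
where $I_{>i}=\bigcup_{k>i}I_k$ and $J_{<i}=\bigcup_{k<i}J_k$.

If $J_1\not\subset I_1$ or $I_3\not\subset J_3$, then some $z$ has $i>j$. This proves the vanishing statement.

\paragraph{Doubling a parameter.}
Let $s$ and $s'$ be two parameters with the same value. By \eqref{BV},
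\[
\lambda_2(\bx)\lambda_2(\by)\lambda_2(s)^2\,\BB(\{\bx,s\};\{\by,s'\})
=(1_s\,1_{\bx}\,2_{\by}\,2_{s'}|\TT|3_{\by}\,3_{s'}\,2_s\,2_{\bx})\vac .
\]
By (W1) we may replace $3_{s'}\,2_s$ with $3_s\,2_{s'}$. Now $s'$ has colour $2$ on both sides, and \eqref{remove} removes it with the factor $\lambda_2(s)$. What is left is $(1_s\,1_{\bx}\,2_{\by}|\TT|3_s\,3_{\by}\,2_{\bx})\vac$, which equals $\lambda_2(\bx)\lambda_2(\by)T_{13}(s)\BB(\bx;\by)$ by (W3). Doing this for each element of a set $\bs$, we find
\begin{equation}\label{T13}
T_{13}(\bs)\,\BB(\bx;\by)=\lambda_2(\bs)\,\BB(\{\bx,\bs\};\{\by,\bs\}).
\end{equation}

\paragraph{The general matrix element.}
Let $J_1\subset I_1$ and $I_3\subset J_3$. Use \eqref{remove} to remove first the elements of $J_1$, then those of $I_3$, and then those of $I_2\cap J_2$. The three stages give the factors
\[
\frac{\lambda_1(J_1)}{f(I_2,J_1)f(I_3,J_1)},\qquad
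\frac{\lambda_3(I_3)}{f(I_3,J_2)},\qquad
\lambda_2(I_2\cap J_2).
\]
The remaining parameters form the sets $\bs=I_1\cap J_3$, $\bx=I_1\cap J_2$ and $\by=I_2\cap J_3$. By (W3), \eqref{BV} and \eqref{T13}, the remaining matrix element is
\[
(1_{\bs}\,1_{\bx}\,2_{\by}|\TT|3_{\bs}\,3_{\by}\,2_{\bx})\vac
=\lambda_2(\bs)\lambda_2(\bx)\lambda_2(\by)\,\BB(\{\bx,\bs\};\{\by,\bs\}).
\]
Since $\{\bx,\bs\}=I_1\setminus J_1$ and $\{\by,\bs\}=J_3\setminus I_3$, we obtain \eqref{M}.\qed

\subsection{Sorting two colours}

We prove proposition~\ref{sort}.

(a) The matrix $T(z)=\mathbf I$, with $\mathcal H=\mathbb C$, satisfies \eqref{RTT} and \eqref{hw}. For this choice, proposition~\ref{master} says that $(I|J)=0$ unless $J_1\subset I_1$ and $I_3\subset J_3$. By (W2) a nonzero pairing also requires $\#I_k=\#J_k$ for all $k$, so $I=J$. Thus
\[
(I|J)=\frac{\delta_{IJ}}{f(I_2,I_1)f(I_3,I_1)f(I_3,I_2)} .
\]
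The number of colourings is $\dim W$, so $\sum_I|I)(I|\big/(I|I)$ is the identity of $W$. The terms with $I_3\ne\varnothing$ annihilate all words in the colours $1,2$, and the other terms add up to $\Pi_{12}(\bz)$. Renaming the colours gives the claim for $\Pi_{pq}(\bz)$.

(b) In both words, put the elements of $\bx\cap\bx'$ first and the elements of $\by\cap\by'$ last. By (W3) they drop out of the pairing, and by property (D3) of the appendix the elements of $\bx\cap\bx'$ drop out of $\DD(\bx'|\bx)$. It is therefore enough to show that
\[
\Phi(\bx|\by):=(p_{\by}\,q_{\bx}|p_{\bx}\,q_{\by})
\]
equals $\DD(\bx|\by)$ when $\#\bx=\#\by=k$. We check that $\Phi$ has the properties (D1)--(D3), which determine $\DD$.

Symmetry in $\bx$ and in $\by$ is (W1). To compute $\Phi$, move every element of $\bx$ in the vector across $\by$. The variable $x_1$ enters only through its $k$ crossings, which have weights $1/f(x_1,y_l)$ or $1/h(x_1,y_l)$. At least one weight is of the second kind, because $x_1$ has to change colour. Hence $h(x_1,\by)\Phi$ is a polynomial in $x_1$ of degree less than $k$.

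Finally, let $x_1=y_1$. Then (W1) turns the vector $|p_{\bx_1}\,p_{x_1}\,q_{y_1}\,q_{\by_1})$ into $|p_{\bx_1}\,p_{y_1}\,q_{x_1}\,q_{\by_1})$. Now $y_1$ and $x_1$ have the same colours as in the covector, and they drop out as before. What is left is $\Phi(\bx_1|\by_1)$.\qed

\subsection{Action of $T_{ij}(\bw)$}

We prove theorem~\ref{main}. Put $\bz=\{\bu,\bv,\bw\}$. By \eqref{BV} and (W3),
\begin{equation}\label{start}
\lambda_2(\bu)\lambda_2(\bv)\,T_{ij}(\bw)\BB(\bu;\bv)
=(i_{\bw}\,1_{\bu}\,2_{\bv}|\TT|j_{\bw}\,3_{\bv}\,2_{\bu})\vac .
\end{equation}
We sort both words by \eqref{sorting}.

For $i=1$ the covector is already increasing. For $i\ge2$ we sort $i_{\bw}\,1_{\bu}$ into $1_{\bar\eta\setminus\bal}\,i_{\bal}$, and for $i=3$ we then also sort $3_{\bal}\,2_{\bv}$. In all three cases
\begin{equation}\label{left}
(i_{\bw}\,1_{\bu}\,2_{\bv}|=\sum L_i\,f(\bal,I_1)\,f(\bbe,I_2)\;(I|,
\qquad I_1=\bar\eta\setminus\bal,\quad I_3=\bbe .
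\end{equation}
The sum is over $\bal\subset\bar\eta$ and $\bbe\subset\bz\setminus I_1$, with the cardinalities given in the theorem.

For $j=3$ the vector is already decreasing. For $j\le2$ we sort $j_{\bw}\,3_{\bv}$ into $3_{\bar\xi\setminus\bga}\,j_{\bga}$, and for $j=1$ we then also sort $1_{\bga}\,2_{\bu}$. This gives
\begin{equation}\label{right}
|j_{\bw}\,3_{\bv}\,2_{\bu})=\sum M_j\,f(J_3,\bga)\,f(J_2,\bde)\;|J),
\qquad J_3=\bar\xi\setminus\bga,\quad J_1=\bde ,
\end{equation}
where the sum is over $\bga\subset\bar\xi$ and $\bde\subset\bz\setminus J_3$, again with the stated cardinalities.

Insert \eqref{left} and \eqref{right} into \eqref{start} and apply proposition~\ref{master}. Only the terms with $\bde\subset I_1$ and $\bbe\subset J_3$ survive, so we can write $I_1=\{\bde,\bu'\}$ and $J_3=\{\bbe,\bv'\}$. Each such term equals
\[
\lambda_2(\bz)\,L_iM_j\,\rr_1(\bde)\rr_3(\bbe)\,
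\frac{f(\bal,I_1)f(J_3,\bga)}{f(\bbe,\bde)}\cdot
\frac{f(\bbe,I_2)}{f(\bbe,J_2)}\cdot\frac{f(J_2,\bde)}{f(I_2,\bde)}\;\BB(\bu';\bv').
\]
Both $\{\bu',I_2\}$ and $\{J_2,\bv'\}$ are partitions of $\bz\setminus\{\bbe,\bde\}$. Therefore
\[
\frac{f(\bbe,I_2)}{f(\bbe,J_2)}=\frac{f(\bbe,\bv')}{f(\bbe,\bu')},\qquad
\frac{f(J_2,\bde)}{f(I_2,\bde)}=\frac{f(\bu',\bde)}{f(\bv',\bde)} .
\]
After division by $\lambda_2(\bu)\lambda_2(\bv)$, the term is exactly the summand of \eqref{action}.

It remains to compare the ranges of summation. Our sum runs over those partitions in the theorem for which $\bbe\cap\{\bde,\bu'\}=\varnothing$ and $\bde\cap\{\bbe,\bv'\}=\varnothing$. For any other partition the denominator in \eqref{action} contains some $f(w,w)$, so the summand is zero.\qed

\subsection{Explicit formulas}

We prove theorem~\ref{explicit}. Written in the ordering $(\bu,\bv)$, the vector $|3_{\bv}\,2_{\bu})$ involves only the colours $2$ and $3$. It is therefore fixed by $\Pi_{32}(\bu)\otimes\Pi_{23}(\bv)$ and by $\Pi_{23}(\bu)\otimes\Pi_{23}(\bv)$. This gives two expansions:
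\begin{equation}\label{expand1}
\begin{aligned}
|3_{\bv}\,2_{\bu})&=\sum f(\bu_\st,\bu_\so)f(\bv_\st,\bv_\so)\;
|2_{\bu_\st}3_{\bu_\so}3_{\bv_\st}2_{\bv_\so})\;
(3_{\bu_\so}2_{\bu_\st}2_{\bv_\so}3_{\bv_\st}|3_{\bv}\,2_{\bu})\\
&=\sum f(\bu_\so,\bu_\st)f(\bv_\st,\bv_\so)\;
|3_{\bu_\so}2_{\bu_\st}3_{\bv_\st}2_{\bv_\so})\;
(2_{\bu_\st}3_{\bu_\so}2_{\bv_\so}3_{\bv_\st}|3_{\bv}\,2_{\bu}).
\end{aligned}
\end{equation}
By (W2) only the terms with $\#\bu_\so=\#\bv_\so$ contribute.

To evaluate the two pairings, move the elements of $\bv_\st$ one at a time to the right end of $|3_{\bv}\,2_{\bu})$, and remove them by (W3). They must keep the colour $3$, so (W4) gives the factor $1/f(\bv_\st,\bu)$. In the second pairing, also remove $\bu_\st$ at the left end, which gives $1/f(\bv_\so,\bu_\st)$. In both cases the pairing that remains is $\DD(\bv_\so|\bu_\so)$, by \eqref{pair}. The two pairings are thus
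\[
\frac{\DD(\bv_\so|\bu_\so)}{f(\bv_\st,\bu)}\qquad\text{and}\qquad
\frac{\DD(\bv_\so|\bu_\so)}{f(\bv_\st,\bu)f(\bv_\so,\bu_\st)} .
\]
Substitute \eqref{expand1} into \eqref{BV} and use \eqref{entries}. The rightmost factor $T_{22}(\bv_\so)$ acts on $\vac$ as $\lambda_2(\bv_\so)$, and we obtain \eqref{E1} and \eqref{E2}.

For the other two formulas, expand the covector in the ordering $(\bv,\bu)$, using $\Pi_{21}(\bv)\otimes\Pi_{12}(\bu)$ and $\Pi_{12}(\bv)\otimes\Pi_{12}(\bu)$:
\begin{equation}\label{expand2}
\begin{aligned}
(1_{\bu}\,2_{\bv}|&=\sum f(\bv_\so,\bv_\st)f(\bu_\so,\bu_\st)\;
(1_{\bu}\,2_{\bv}|1_{\bv_\so}2_{\bv_\st}2_{\bu_\so}1_{\bu_\st})\;
(2_{\bv_\st}1_{\bv_\so}1_{\bu_\st}2_{\bu_\so}|\\
&=\sum f(\bv_\st,\bv_\so)f(\bu_\so,\bu_\st)\;
(1_{\bu}\,2_{\bv}|2_{\bv_\st}1_{\bv_\so}2_{\bu_\so}1_{\bu_\st})\;
(1_{\bv_\so}2_{\bv_\st}1_{\bu_\st}2_{\bu_\so}|.
\end{aligned}
\end{equation}
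Remove $\bu_\st$ at the right end, and in the second line also $\bv_\st$ at the left end. The pairings become
\[
\frac{\DD(\bv_\so|\bu_\so)}{f(\bv,\bu_\st)}\qquad\text{and}\qquad
\frac{\DD(\bv_\so|\bu_\so)}{f(\bv,\bu_\st)f(\bv_\st,\bu_\so)} .
\]
Substituting \eqref{expand2} into \eqref{BV} gives \eqref{E3} and \eqref{E4}.\qed

\section*{Conclusion}

The action formulas and the explicit expressions of \cite{BPRS} both come from changes of basis in the auxiliary space. The representation enters only through the relation \eqref{remove} and the eigenvalue of $T_{22}$. This also explains the shape of \eqref{action}. There is one determinant for each pair of blocks that has to be sorted, which makes $i-1$ determinants for the covector and $3-j$ for the vector. We have treated the rational $GL(3)$ case only, and the other algebras considered in \cite{HLPRS20,LPR1} are outside the scope of this paper.

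\appendix
\section{Properties of the Izergin--Korepin determinant}

The second equality in \eqref{D} follows from \eqref{K} and the identities
\[
\frac{g(y,x+c)}{h(y,x+c)}=\frac{g(x,y)}{h(x,y)},\qquad h(y,x+c)=-\frac1{g(x,y)} .
\]
Dividing the $i$-th row in \eqref{K} by $g(x_i,\by)$, we get
\begin{equation}\label{Ddet}
\DD(\bx|\by)=\prod_{l<m}g(x_l,x_m)g(y_m,y_l)\cdot
\det\left[\frac1{h(x_i,y_j)\,g(x_i,\by_j)}\right]_{i,j=1}^k ,
\end{equation}
which is regular at $x_i=y_j$. We have $\DD(\varnothing|\varnothing)=1$, and for $k\geq1$:
\begin{itemize}
\item[(D1)] $\DD$ is symmetric in $\bx$ and in $\by$.
\item[(D2)] $h(x_1,\by)\,\DD(\bx|\by)$ is a polynomial in $x_1$ of degree less than $k$.
\item[(D3)] $\DD(\bx|\by)=\DD(\bx_1|\by_1)$ when $x_1=y_1$.
\end{itemize}
Property (D1) holds because the determinant and its prefactor are both antisymmetric. For (D2), multiply the first row by $h(x_1,\by)$. The determinant becomes a polynomial in $x_1$ of degree at most $2k-2$, and its zeros at $x_2,\dots,x_k$ cancel the $k-1$ poles of the prefactor. For (D3), put $x_1=y_1=s$. The only nonzero entry of the first row is then the first one, $1/g(s,\by_1)$, and its minor has the common factor $1/g(\bx_1,s)$. These two factors cancel $g(s,\bx_1)g(\by_1,s)$ in the prefactor.

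By (D1) and (D3), the function for $k-1$ fixes the polynomial in (D2) at the $k$ points $y_1,\dots,y_k$. Hence the three properties and the value $1$ at $k=0$ determine $\DD$.

\end{document}
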